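# Descent of finite-dimensional types in differentially closed fields with a generic automorphism

Claude

*Autonomous unpublished manuscript*

## Notation

All fields have characteristic zero, and all difference fields are inversive.

- $(\mathcal U,\sigma,D)$, a large saturated model of *DCFA*.
- $\mathcal C$, the field of constants of $\mathcal U$.
- $\mathcal T$, the set of elements of $\mathcal U$ which are transformally algebraic over $\mathbb Q$.
- $K^0=K\cap\mathcal T$, for a difference subfield $K$ of $\mathcal U$.
- $K^{alg}$, the field-theoretic algebraic closure of $K$.
- $acl(A)$ and $acl_D(A)$, the algebraic closures of $A$ in *DCFA* and in *DCF*.
- $Der(M/K)$, the $M$-vector space of $K$-linear derivations of $M$.

## Foreword

In a differentially closed field, and in a field with a generic automorphism, a type of rank 1 comes from a field, comes from a one-based group, or is trivial. The first two kinds are classified, and the Diophantine applications rest on them. The third kind is abundant, and its equations may have arbitrary coefficients.

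Bustamante Medina [4] developed the model theory of fields carrying both operators and proved Zilber's dichotomy for *DCFA*; see [14] for several derivations. A type has *finite dimension* if a realization generates an extension of finite transcendence degree. Such a type is a system of differential equations together with a compatible system of difference equations,
$$Dx=v(x),\qquad \sigma(x)=\varphi(x),$$
where $v$ and $\varphi$ are algebraic functions. The dichotomy does not describe the trivial types of this form.

The known examples show a contrast. Compatible *linear* systems are Lax pairs, and their coefficients can involve the general solution of a lattice equation, which satisfies no difference equation. Compatible *irreducible nonlinear* systems, such as a Painlevé equation with one of its Bäcklund transformations, have parameters which obey a recurrence. We prove that this holds in every dimension and over every base field. The only exception is that of difference equations inside the field of constants.

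**Theorem 4.5.** *Let $B=acl(B)$, and let $tp(c/B)$ be a trivial type of $SU$-rank 1 and finite dimension. Then $c$ is interalgebraic over $B$ with an element which is either constant or transformally algebraic over $\mathbb Q$.*

So all these types are found inside the two subfields $\mathcal C$ and $\mathcal T$. For arbitrary finite-dimensional types we obtain the following.

**Theorem 4.6.** *Let $B\subset M$ be algebraically closed difference-differential fields, with $M$ of finite transcendence degree over $B$. Then, as a differential field, $M$ is classical over $acl(BM^0)$: it is analysable in the constants and in Manin kernels.*

No assumption is made on the order, the degree or the singularities of the equations, and $\varphi$ may be multivalued. We do not classify the trivial types which lie in $\mathcal T$ or in $\mathcal C$, and we do not treat types of infinite dimension.

The closest earlier work is that of Li and Scanlon [15]. They show that a trivial minimal type of *DCF* stays minimal in *DCFA*, and they determine the compatible difference equations for certain first-order equations. Linear difference equations with a differentially algebraic solution are treated in [1]. Chatzidakis and Hrushovski [5] prove descent theorems for difference varieties under a boundedness hypothesis on degrees. Here no such hypothesis is made, and the control on degrees comes from the derivation.

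**Section 1** recalls the facts that we use.

**Section 2** concerns difference fields only. A derivation of the base which kills all distant transforms of each element has two canonical extensions, one determined by the past and one by the future. Their difference is a vector field. We show that these vector fields measure exactly the failure of descent to $\mathcal T$. They are an algebraic form of vector fields used in discrete-time control theory [13].

**Section 3** shows that a birational difference system with enough of these vector fields has exponential degree growth. This agrees with a rule of thumb from discrete integrable systems, that only linearizable mappings can contain free functions and keep zero entropy. For autonomous maps of surfaces, degree growth is classified in [8]. Our proof uses Gabber's theorem and an estimate on osculating bundles in the manner of [2] and [3].

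**Section 4** brings in $D$. The vector fields of Section 2 satisfy linear difference-differential equations. Unless the type is non-orthogonal to the constants, these equations force polynomial degree growth. The main theorems follow.

**Section 5** gives applications to Bäcklund transformations and lattice equations, and examples showing that each case occurs.

## 1. Preliminaries

### Difference-differential fields

**Fact 1.1** ([4], Chapter 2). *The completions of DCFA are supersimple and eliminate imaginaries. The set $acl(A)$ is the smallest algebraically closed difference-differential field containing $A$. Independence over $B=acl(B)$ is linear disjointness of algebraic closures. Every small difference-differential extension of $B$ embeds in $\mathcal U$ over $B$.*

**Lemma 1.2.** *$\mathcal T$ is an algebraically closed difference-differential field. If $B=acl(B)$, then every tuple of $\mathcal T$ is independent from $B$ over $B^0$.*

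*Proof*: It is classical that $\mathcal T$ is an algebraically closed difference field, containing every element which is transformally algebraic over it. If $a\in\mathcal T$, differentiating a difference equation of least degree for $a$ gives a nontrivial difference equation for $Da$ over $\mathcal T$. For the second assertion, the canonical base over $B$ of a tuple of $\mathcal T$ is algebraic over a Morley sequence. Hence it lies in $\mathcal T\cap B$. $\Box$

**Definition 1.3.** Let $B\subset M$ be algebraically closed difference-differential subfields of $\mathcal U$.

1. $M/B$ is *finite-dimensional* if it has finite transcendence degree.
2. A finite-dimensional extension is *simple* if $M\neq B$ and no algebraically closed difference-differential field lies strictly between $B$ and $M$.
3. We choose copies $M_1=M,M_2,\dots$ of $M$, isomorphic to $M$ over $B$ and algebraically independent over $B$. We put $M^{[k]}=(M_1\cdots M_k)^{alg}$.

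The notation in 3 will also be used for extensions of difference fields.

### Trivial types

A type of rank 1 is *trivial* if pairwise independent realizations are independent. In the next statement, 1 is due to Hrushovski and Sokolović [10], [16]. The rest is standard stability theory [19].

**Fact 1.4.** *Work in DCF over $B=acl_D(B)$, and let $tp(a/B)$ have finite rank.*

1. *A nontrivial minimal type is non-orthogonal to $\mathcal C$ or to the Manin kernel of a simple Abelian variety.*
2. *If $a\notin B$, then $tp(a/B)$ is non-orthogonal to a minimal type $r$. Some element of $acl_D(Ba)\setminus B$ is then almost internal to the $B$-conjugates of $r$. If $r$ is trivial, then $acl_D(Ba)$ contains a realization of a trivial minimal type over $B$.*
3. *Pairwise independent realizations of trivial minimal types over $B$ are independent. Two such types which are non-orthogonal have interalgebraic realizations.*
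4. *If $tp(a/B)$ is non-orthogonal to $\mathcal C$, then $B$ and finitely many independent realizations generate a differential field with a constant outside $B$.*

**Definition 1.5.** An extension of algebraically closed differential fields, of finite transcendence degree, is *classical* if it is a finite tower of such extensions, each generated by elements which are almost internal in *DCF* to the family of nontrivial minimal types.

By 1.4.1, classical means analysable in the constants and in Manin kernels.

**Lemma 1.6.** *Let $B$ be algebraically closed and let $t=(t_1,\dots,t_n)$. Assume that the $t_i$ realize one trivial rank 1 type over $B$ in DCFA, or trivial minimal types over $B$ in DCF. In the corresponding theory, if $e\notin B$ is algebraic over $Bt$, then some $t_i$ is algebraic over $Be$.*

*Proof*: Let $t'$ have the same type as $t$ over $Be$ and be independent from $t$ over $Be$. Since $e$ is algebraic over both $Bt$ and $Bt'$, the tuples $t$ and $t'$ are dependent over $B$. By triviality some $t_i$ is algebraic over $Bt'$, and therefore over $Be$. $\Box$

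### Heights and characteristic varieties

Let $K$ be algebraically closed, and let $L/K$ be finitely generated of transcendence degree $d\geq1$. Fix a smooth projective model $X$ of $L$, with a projective embedding. For a nonzero $f\in L^r$ put
$$h(f)=\sum_Z\deg (Z)\,\max_i(-\mathrm{ord}_Zf_i),$$
where $Z$ runs over the prime divisors of $X$. This depends only on the line $Lf$. For a single element $g\in L$ we write $h(g)$ for $h(1,g)$.

The following properties are standard. They come from Bézout's theorem and from the comparison of polarizations; see [7] for the latter.

**Fact 1.7.**

1. *Changing $X$, or computing in a finitely generated extension of $L$, changes $h$ by a bounded factor. Extending $K$ does not change $h$.*
2. *The height of a sum, product or quotient is at most the sum of the heights. If $\delta$ is a derivation of $L$ preserving $K$, then $h(\delta g)\leq C(h(g)+1)$, where $C$ is independent of $g$.*
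3. *If $f_1,\dots,f_r$ are linearly independent over $K$, then $r\leq\binom{h(f)+d}{d}$.*
4. *Let $y$ be a transcendence basis of $L/K$ whose members have height at most $m$. Then $[L:K(y)]\leq Cm^d$. Each $g\in L$ is a root of a nonzero polynomial over $K[y]$ of degree at most $Cm^{d-1}h(g)$ in $y$. Here $C$ depends only on $X$. Conversely, a root in $L$ of a nonzero polynomial over $K[y]$ of degree $e$ in $y$ has height at most $dem$.*

Let $\mathcal D$ be the ring of $K$-linear differential operators of $L$, filtered by order. Its graded ring is the symmetric algebra of $Der(L/K)$. This algebra has a Poisson bracket which extends the bracket of derivations.

**Fact 1.8** (Gabber [9], Theorem I). *If $J$ is a left ideal of $\mathcal D$, then the radical of $\mathrm{gr}\,J$ is closed under the Poisson bracket.*

Each minimal prime $\mathfrak p$ over $\mathrm{gr}\,J$ is then closed under the bracket as well. Indeed, given $a,b\in\mathfrak p$, choose $s\notin\mathfrak p$ with $sa$ and $sb$ in the radical. Then $\{sa,sb\}\equiv s^2\{a,b\}$ modulo $\mathfrak p$.

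## 2. Derivations of Finite Support

In this section and the next one we forget $D$. We attach vector fields to an extension of difference fields, and we determine the space that they span. The first step is that the distant past and the distant future of a tuple are independent over the transformally algebraic elements.

**Lemma 2.1.** *Let $E\subset\mathcal T$ be a difference field, let $z$ be a finite tuple, and put $z_i=\sigma^i(z)$. Let $M=E(z_i:i\in\mathbb Z)^{alg}$ and $M_{\geq n}=E(z_i:i\geq n)^{alg}$, and define $M_{\leq n}$ in the same way. All these fields contain $M^0$. For large $N$, the fields $M_{\leq-N}$ and $M_{\geq N}$ are linearly disjoint over $M^0$.*

*Proof*: Here "free" means algebraically independent. An element $t\in M^0$ is algebraic over $\mathbb Q(\sigma^i(t):i\geq n)$ for every $n$, and likewise in the other direction. This gives the first assertion.

Choose $w=(z_1,\dots,z_r)$ such that $z_0$ is free from $M_{\geq1}$ over $E(w)$. Applying the powers of $\sigma^{-1}$ and using transitivity, we see that $M_{\leq0}$ is free from $M_{\geq1}$ over $E(w)$. In particular $M_{\leq0}\cap M_{\geq1}\subset E(w)^{alg}$.

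Let $t\in\bigcap_nM_{\geq n}$. For all large $n$ we have $\sigma^{-n}(t)\in M_{\leq0}\cap M_{\geq1}$, so $t$ is transformally algebraic over $E$. Hence $\bigcap_nM_{\geq n}=M^0$.

The transcendence degree of $w$ over $M_{\geq n}$ is constant for $n\geq N$, for some $N\geq1$. The field of definition of the locus of $w$ over $M_{\geq N}$ then lies in every $M_{\geq n}$, and so in $M^0$. Thus $w$ is free from $M_{\geq N}$ over $M^0$. By transitivity, so is $M_{\leq0}$. Since $M^0$ is algebraically closed, this is linear disjointness. $\Box$

For the rest of the section, $K$ is an algebraically closed difference field of *finite type*. This means that $K=K^0(\sigma^i(a):i\in\mathbb Z)^{alg}$ for some finite tuple $a$. We let $M$ be an algebraically closed difference field of finite transcendence degree over $K$.

**Definition 2.2.** A derivation $\partial$ from $K$ to an extension field has *finite support* if, for each $b\in K$, we have $\partial(\sigma^n(b))=0$ for all but finitely many $n$. We denote by $\mathcal A(K)$ the $K$-vector space of those with values in $K$. The automorphism $\sigma$ acts on derivations by $\sigma\cdot\partial=\sigma\partial\sigma^{-1}$.

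**Remark 2.3.**

1. A derivation of finite support vanishes on $K^0$, since each element of $K^0$ is algebraic over its distant transforms.
2. A derivation of finite support with values in $K'\supset K$ is a $K'$-linear combination of elements of $\mathcal A(K)$. Indeed, for some $N$ it factors through the quotient of $\Omega_{K/K^0}$ by the $d\sigma^n(a)$ with $|n|>N$, and this quotient is finite-dimensional.
3. $\mathcal A(K)$ is finitely generated over the Noetherian skew Laurent ring $K[\sigma^{\pm1}]$. Indeed, $\partial\mapsto\sum_n\partial(\sigma^n(a))\,\sigma^n$ embeds it in a free module of finite rank.

**Lemma 2.4.** *A derivation $\partial$ of finite support has a unique extension $\partial^+$ to $M$ such that, for each $y\in M$, we have $\partial^+(\sigma^n(y))=0$ for $n\gg0$. It has a unique extension $\partial^-$ with the same property for $n\ll0$.*

*Proof*: Let $x$ be a transcendence basis of $M/K$. Each $\sigma^n(x)$ is also one, which gives uniqueness. Choose a finite tuple $b$ of $K$ such that $\sigma(x)$ is algebraic over $\mathbb Q(x,b)$. Choose $n_0$ such that $\partial(\sigma^n(b))=0$ for $n\geq n_0$. The extension of $\partial$ which kills $\sigma^{n_0}(x)$ then kills $\sigma^n(x)$ for all $n\geq n_0$. It has the required property, because each $y\in M$ is algebraic over $x$ and finitely many elements of $K$. The case of $\partial^-$ is symmetric. $\Box$

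We define
$$V(\partial)=\partial^+-\partial^-.$$
This derivation vanishes on $K$ and depends linearly on $\partial$. By uniqueness, the maps $\partial\mapsto\partial^\pm$ commute with the action of $\sigma$, with $K$-isomorphisms of difference fields, and with restriction to smaller fields $K$ and $M$. If $\partial\in\mathcal A(K)$, then $\partial^+$ and $\partial^-$ preserve every intermediate field $L$ with $\sigma(L)=L$. To see this, apply the construction to a transcendence basis of $L$.

**Proposition 2.5.** *The $M$-span of $V(\mathcal A(K))$ is $Der(M/KM^0)$.*

*Proof*: As in 2.3.1, both $\partial^+$ and $\partial^-$ vanish on $M^0$. This gives one inclusion.

Let $\xi\in Der(M/KM^0)$. Apply 2.1 with $E=K^0$ and $z=(a,x)$, where $x$ is a transcendence basis of $M/K$. By linear disjointness, there is a derivation $\delta$ of $M$ which vanishes on $M_{\leq-N}$ and agrees with $\xi$ on $M_{\geq N}$.

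Since $\xi$ vanishes on $K$, the restriction $\partial$ of $\delta$ to $K$ has finite support. By uniqueness, $\partial^-=\delta$ and $\partial^+=\delta-\xi$. Hence $\xi=-V(\partial)$, and we conclude by 2.3.2. $\Box$

**Definition 2.6.** The extension $M/K$ is *mobile* if $M\neq K$ and, for every proper $M$-subspace $\mathcal G$ of $Der(M/K)$, the image of $V(\mathcal A(K))$ in $Der(M/K)/\mathcal G$ has infinite dimension over $K$.

If $M/K$ is mobile, then so is $M'/K$ for every algebraically closed difference field $M'$ with $K\subsetneq M'\subset M$. This is because $M\otimes_{M'}Der(M'/K)$ is a quotient of $Der(M/K)$.

**Corollary 2.7.** *If $M\neq K$ and $M^{[k]}\cap\mathcal T\subset K$ for all $k$, then $M/K$ is mobile.*

*Proof*: We have
$$Der(M^{[k]}/K)=\bigoplus_{i\leq k}M^{[k]}\otimes_{M_i}Der(M_i/K).$$
The components of $V(\partial)$ on $M^{[k]}$ are the $k$ copies of $V(\partial)$ on $M$. By 2.5 these vectors span the whole space. So they span its quotient by the $k$ copies of $\mathcal G$, which has dimension at least $k$. Their images in that quotient depend $K$-linearly on the class of $V(\partial)$ in $Der(M/K)/\mathcal G$. These classes therefore form a $K$-space of dimension at least $k$, for every $k$. $\Box$

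## 3. Growth of Degrees

We keep $K$ of finite type, and we consider birational difference systems over $K$.

**Definition 3.1.** Let $L$ be a finitely generated field extension of $K$ with $\sigma(L)=L$. It has *subexponential growth* if $\limsup_{n\to+\infty}h(\sigma^n(g))^{1/n}\leq1$ for every $g\in L$.

By 1.7.1 this does not depend on the model, and it passes to difference subfields of $L$ containing $K$.

**Theorem 3.2.** *If $L$ has subexponential growth, then $L^{alg}/K$ is not mobile.*

*Proof*: Suppose that it is mobile. Replace $L$ by an intermediate difference field of least positive transcendence degree $d$ over $K$. Then every intermediate difference field other than $K$ has transcendence degree $d$.

Put $\Theta=Der(L/K)$ and $\mathcal N=V(\mathcal A(K))\subset\Theta$. The $K$-space $\mathcal N$ is $\sigma$-stable. By mobility it has infinite dimension, and it spans $\Theta$ over $L$. We fix a transcendence basis $x$ of $L/K$.

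**Step 1: a characteristic variety.** Let $F\subset\bigwedge^d\Theta$ be the $K$-span of the products $\xi_1\wedge\dots\wedge\xi_d$ with $\xi_i\in\mathcal N$. It is $\sigma$-stable. It has infinite dimension over $K$. Indeed, take an $L$-basis of $\Theta$ inside $\mathcal N$; wedging with its $d$ subsets of size $d-1$ embeds $\mathcal N$ in $F^d$.

Choose a nonzero $\tau\in\bigwedge^d\Theta$. Let $J\subset\mathcal D$ be the left ideal of operators which kill the subspace $F/\tau$ of $L$. Changing $\tau$ multiplies $J$ on the right by a nonzero function, so it does not change $\mathrm{gr}\,J$. Hence $\mathrm{gr}\,J$ is $\sigma$-stable. Put
$$G=\mathrm{Sym}\,\Theta/\mathrm{gr}\,J.$$

The solutions of $J$ in $L$ form a $K$-space of dimension at most $\dim_L\mathcal D/J$. So $G$ has infinite dimension over $L$, and its Krull dimension $e$ is at least 1. Let $\mathfrak p_1,\dots,\mathfrak p_s$ be the minimal primes over $\mathrm{gr}\,J$ of dimension $e$. They are homogeneous, and $\sigma$ permutes them. Put
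$$\mathcal G=\Theta\cap\mathfrak p_1\cap\dots\cap\mathfrak p_s.$$
This is a proper $\sigma$-stable $L$-subspace of $\Theta$. By 1.8 it is closed under brackets.

**Step 2: $\mathcal G=0$.** Let $\partial\in\mathcal A(K)$ and $\zeta\in\Theta$. For $n\gg0$, the $K$-linear derivation $[\partial^+,\sigma^n\cdot\zeta]$ kills $\sigma^n(x)$, so it is zero. The transform by $\sigma^n$ of a basis of $\mathcal G$ is again a basis of $\mathcal G$. It follows that $[\partial^+,\mathcal G]\subset\mathcal G$. The same holds for $\partial^-$, and so $[\mathcal N,\mathcal G]\subset\mathcal G$.

By mobility there are $\xi_0,\dots,\xi_m\in\mathcal N$ whose classes modulo $\mathcal G$ are independent over $K$ and dependent over $L$. Take $m$ minimal. Then
$$\xi_0\equiv g_1\xi_1+\dots+g_m\xi_m\pmod{\mathcal G},$$
where $\xi_1,\dots,\xi_m$ are $L$-independent modulo $\mathcal G$ and some $g_i$ is not in $K$. Taking the bracket with $\zeta\in\mathcal G$ gives $\zeta(g_i)=0$ for all $i$.

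The elements of $L$ killed by $\mathcal G$ therefore form a difference field larger than $K$. This field has transcendence degree $d$, so $\mathcal G=0$.

**Step 3: a linear system of small height.** By the theory of Hilbert polynomials there is $c>0$ such that
$$\dim(\mathrm{Sym}\,\Theta/\mathfrak p_i)_{\leq t}\geq c\,\dim G_{\leq2t}\qquad\text{for all } i \text{ and all } t\geq1.\tag{1}$$
Fix an integer $t>2d/c$, and let $r=\dim G_{\leq2t}$. Choose $f=(f_1,\dots,f_r)$ in $F/\tau$ such that $P\mapsto Pf$ induces an isomorphism from $\mathcal D_{\leq2t}/(J\cap\mathcal D_{\leq2t})$ onto $L^r$. This is possible by the definition of $J$.

By 2.3.3 there is a finite set $W\subset\mathcal A(K)$ whose transforms span $\mathcal A(K)$. We may assume that $V(W)$ spans $\Theta$ over $L$. Put $W_N=\bigcup_{0\leq j\leq N}\sigma^j\cdot W$.

Let $X$ be our projective model of $L$. If $\partial\in W$ and $j$ is large, then $(\sigma^j\cdot\partial)^-$ kills the ratios of the homogeneous coordinates of $X$. It also preserves $K$. After replacing $W$ by a transform, we may therefore assume:

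(a) for all $N$ and all $\partial\in W_N$, the derivation $\partial^-$ preserves every local ring of $X$.

Let $\mathcal W_N$ be the $\mathcal O_X$-submodule of $\Theta$ generated by $V(W_N)$. Let $w(N)$ be its degree, which is the height of the tuple of all wedge products of $d$ elements of $V(W_N)$. The function $w$ is nondecreasing. It is unbounded by 1.7.3, because every finite subset of $F$ has a transform in the $K$-span of these products, for $N$ large.

The function $w$ also grows subexponentially. This follows from 1.7.2, the hypothesis on $L$, and the formula
$$V(\sigma^j\cdot\partial)=\sum_i\sigma^j\big(V(\partial)x_i\big)\,\frac{\partial}{\partial\sigma^j(x_i)},$$
in which the last derivations are expressed in terms of the $\partial/\partial x_i$ by inverting a Jacobian matrix.

Choose $n_0\geq0$ such that $\partial^+(\sigma^n(f))=0$ for all $\partial\in W$ and all $n\geq n_0$. Put $g=\sigma^{N+n_0}(f)\in L^r$. Then:

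(b) $\partial^+g=0$ for all $\partial\in W_N$.

The $f_i\tau$ involve only finitely many transforms of $V(W)$. So there is $n_1$, independent of $N$, such that $h(g)\leq w(N+n_1)$ for all large $N$. Since $w$ grows subexponentially, there are arbitrarily large $N$ with $w(N+n_1)\leq2w(N)$. For these $N$,
$$h(g)\leq2w(N).\tag{2}$$

**Step 4: osculating bundles.** For $0\leq m\leq2t$ let $O_m=\mathcal D_{\leq m}\,g\subset L^r$, and let $O_{-1}=0$. We have $O_{2t}=L^r$. Since $\mathrm{gr}\,J$ is $\sigma$-stable, the map $P\mapsto Pg$ identifies $G_m$ with $O_m/O_{m-1}$.

Let $\Lambda_m=\mathcal O_X^r\cap O_m$. Outside a closed set of codimension at least 2, the $\Lambda_m$ are subbundles of $\mathcal O_X^r$ and $\mathcal W_N$ is locally free. We work on that open set, and we put
$$\mathcal H_m=(\Lambda_m/\Lambda_{m-1})\otimes\Lambda_0^{-1}.$$
Since $\Lambda_{2t}$ is trivial and $\deg\Lambda_0=-h(g)$, we have
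$$\sum_{m\leq2t}\deg\mathcal H_m=r\,h(g).\tag{3}$$

Let $\partial\in W_N$. We have $[\partial^+,\mathcal D_{\leq m}]\subset\mathcal D_{\leq m}$, so by (b) the derivation $\partial^+$ preserves each $O_m$. Hence $\partial^-=\partial^+-V(\partial)$ maps $O_{m-1}$ into $O_m$, and there it agrees with $-V(\partial)$ modulo $O_{m-1}$. If $\tilde g$ is a local generator of $\Lambda_0$ and $\partial_1,\dots,\partial_m\in W_N$, we get
$$\partial_1^-\cdots\partial_m^-\tilde g\equiv(-1)^m\,V(\partial_1)\cdots V(\partial_m)\,\tilde g\pmod{O_{m-1}}.$$
By (a) the left side is regular. So the surjection $\mathrm{Sym}^m\Theta\to G_m$ extends to a morphism of vector bundles
$$\mathrm{Sym}^m\mathcal W_N\longrightarrow\mathcal H_m.\tag{4}$$

**Step 5: restriction to a curve.** Let $Y$ be the intersection of $X$ with $d-1$ generic hyperplanes, over the field generated over $K$ by their coefficients. It is a smooth curve which avoids the closed set removed above. Degrees of sheaves on $X$ are the degrees of their restrictions to $Y$. The function field $L'$ of $Y$ is purely transcendental over $L$, so the ideals $\mathfrak p_i\otimes L'$ are prime.

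By Riemann–Roch, $\mathcal W_N|_Y$ has an invertible subsheaf $\mathcal L$ with
$$\deg\mathcal L\geq w(N)/d-C,$$
where $C$ depends only on $X$. Let $\xi\in\Theta\otimes L'$ span its generic fibre. By Step 2, $\xi\notin\mathfrak p_i\otimes L'$ for some $i$. So $\xi$ is not a zero divisor modulo this prime, and (1) gives
$$\dim\ \xi^t\cdot(G\otimes L')_{\leq t}\geq c\,r.\tag{5}$$

For $t\leq m\leq2t$, let $\mathcal E_m\subset\mathcal H_m|_Y$ be the image of $\mathcal L^t\otimes\mathrm{Sym}^{m-t}\mathcal W_N|_Y$ under (4). For $m<t$ let $\mathcal E_m=0$. By (5), the ranks of the $\mathcal E_m$ add up to at least $cr$.

The bundle $\mathcal W_N|_Y$ is generated by global sections. So $\mathcal E_m$ is a quotient of a sum of copies of $\mathcal L^t$, and its degree is at least $t\deg\mathcal L$ times its rank. Also, $\mathcal H_m|_Y/\mathcal E_m$ is generically generated by global sections, so its degree is nonnegative. For the large $N$ satisfying (2), equation (3) now gives
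$$2r\,w(N)\ \geq\ r\,h(g)\ \geq\ c\,r\,t\,\big(w(N)/d-C\big).$$
This is impossible, since $ct/d>2$ and $w(N)$ tends to infinity. $\Box$

## 4. The Descent Theorem

We return to difference-differential fields. In this section $M/B$ is finite-dimensional, of transcendence degree $d\geq1$, with transcendence basis $x$. We put $\Theta=Der(M/B)$. The ring $R=B[D,\sigma^{\pm1}]$ of linear difference-differential operators acts on $\Theta$ by
$$\sigma\cdot\xi=\sigma\xi\sigma^{-1},\qquad D\cdot\xi=[D,\xi].$$
The *$D$-rank* of an $R$-module is the maximal number of its elements which are linearly independent over $B[D]$.

The field $B$ need not be of finite type, so we apply Section 2 to subfields. Call an algebraically closed difference field $K$ *admissible* if $B^0\subset K\subset B$, if $K$ is of finite type, and if $M_K=K(x)^{alg}$ is a difference field. Every finite subset of $B$ lies in an admissible field. The copies of $M_K$ in the $M_i$ give $M_K^{[k]}\subset M^{[k]}$, and $M_K^{[k]}$ is linearly disjoint from $B$ over $K$.

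**Lemma 4.1.** *Assume that $M^{[k]}\cap\mathcal T\subset B$ for all $k$. Then $M_K/K$ is mobile for every admissible $K$. Moreover, $\Theta$ has an $R$-submodule of finite $D$-rank and of infinite dimension over $B$.*

*Proof*: The first assertion is 2.7, since $M_K^{[k]}\cap B=K$.

We regard $Der(M_K/K)$ as a subset of $\Theta$, and we let $\mathcal N_K$ be the $B$-span of $V(\mathcal A(K))$. It has infinite dimension over $B$, by mobility and linear disjointness. It is finitely generated over $B[\sigma^{\pm1}]$ by 2.3.3.

If $K\subset K'$ are admissible, then $\mathcal N_{K'}\subset\mathcal N_K$. This follows by restricting elements of $\mathcal A(K')$ to $K$ and using 2.3.2.

Given $K$, we can choose $K'$ with $D(K)\subset K'$ and $Dx\in M_{K'}$, because $B^0$ is a differential field. We claim that then
$$D\cdot\mathcal N_{K'}\subset\mathcal N_K.$$
Let $\partial\in\mathcal A(K')$. The map $\delta=D\partial-\partial D$ is a derivation from $K$ to $B$. It has finite support, since $D$ commutes with $\sigma$. The derivations $D\partial^\pm-\partial^\pm D$ are defined on $M_K$, they extend $\delta$, and they have the vanishing properties of 2.4. So they equal $\delta^\pm$. Hence $D\cdot V(\partial)=V(\delta)$, which lies in $\mathcal N_K$ by 2.3.2. This proves the claim.

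Start from an admissible $K_0$, and suppose that $\mathcal N_{K_0}$ has $s$ generators over $B[\sigma^{\pm1}]$. Iterate the construction to get $K_0\subset\dots\subset K_s$. If $\xi\in\mathcal N_{K_s}$, then the $s+1$ elements $\xi,D\cdot\xi,\dots,D^s\cdot\xi$ lie in $\mathcal N_{K_0}$. They are therefore dependent over the Ore domain $B[\sigma^{\pm1}]$, and $\xi$ is killed by a nonzero element of $R$.

Let $B(D)$ be the skew field of fractions of $B[D]$. A quotient of $B(D)[\sigma^{\pm1}]$ by a nonzero left ideal has finite dimension over $B(D)$. So $R\xi$ has finite $D$-rank. The module $R\,\mathcal N_{K_s}$ is a finite sum of such modules, and it is the one we want. $\Box$

The next lemma produces a birational model and bounds its degrees. The passage from a bound on field degrees to a finitely generated difference field is a special case of an idea of Willis [22]; see [6] for its use in difference algebra. We give the argument directly.

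**Lemma 4.2.** *Assume that $M/B$ is simple, and that $\Theta$ has an $R$-submodule $P$ of finite $D$-rank $\rho\geq1$. Then $M=I^{alg}$ for some finitely generated extension $I$ of $B$ with $\sigma(I)=I$. Moreover, $h(\sigma^n(g))=O(n^d)$ for every $g\in I$.*

*Proof*: The letter $C$ denotes constants independent of $m$ and $n$.

Choose a finite-dimensional $B$-subspace $P_0\subset P$ containing $\rho$ elements which are independent over $B[D]$. Put $P_m=\sum_{i\leq m}D^i\cdot P_0$. The $B[D]$-modules generated by $P_0$ and by $P_0+\sigma\cdot P_0$ both have rank $\rho$. Their Hilbert functions give
$$\dim P_m\geq\rho(m+1),\qquad\dim(P_m+\sigma\cdot P_m)\leq\rho m+C.$$
So $P_m\cap\sigma\cdot P_m$ has codimension at most $C$ in $P_m$. By induction, $\bigcap_{0\leq i\leq n}\sigma^i\cdot P_m$ has codimension at most $Cn$ in $P_m$. For each $n\geq1$ we can thus choose $m=O(n)$ such that this intersection has dimension greater than $d$.

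Let $L\subset M$ be a finite extension of $B(x)$ containing $Dx$ and the $\xi(x)$ for $\xi\in P_0$. It is a differential field. Choose a finitely generated $B$-subalgebra of $L$ which contains $x$ and these elements, and which is stable under $D$ and the $\partial/\partial x_j$. We have
$$(D\cdot\xi)(x_i)=D(\xi x_i)-\sum_j\xi(x_j)\,\frac{\partial (Dx_i)}{\partial x_j}.$$
So for $\xi\in P_m$, the $\xi(x_i)$ are polynomials of degree at most $C(m+1)$ in the generators of this algebra. In particular they lie in $L$ and have height at most $C(m+1)$.

In the intersection above, choose a minimal family $\xi_0,\dots,\xi_l$ which is independent over $B$ and dependent over $M$. Write $\xi_0=\sum_{j\geq1}g_j\xi_j$. One of the coefficients, say $g$, is not in $B$. For $0\leq i\leq n$, the element $\sigma^{-i}(g)$ is the corresponding coefficient for the vector fields $\sigma^{-i}\cdot\xi_j\in P_m$. By Cramer's rule,
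$$\sigma^{-i}(g)\in L\quad\text{and}\quad h(\sigma^{-i}(g))\leq Cn\qquad(0\leq i\leq n).$$

Consider the fields $B(\sigma^{-a}D^bg:a,b\geq0,\ a+b\leq j)^{alg}$. They increase strictly with $j$ until they become stable under $D$ and $\sigma^{-1}$, and hence under $\sigma$. By simplicity they reach $M$ for some $j<d$. So these elements, with $a+b<d$, contain a transcendence basis. Using 1.7.2 and replacing $n$ by $n+d$, we obtain for each $n$ a transcendence basis $y$ of $M/B$ such that
$$\sigma^{-i}(y_j)\in L\quad\text{and}\quad h(\sigma^{-i}(y_j))\leq Cn\qquad(0\leq i\leq n,\ 1\leq j\leq d).\tag{6}$$

Let $I_n=L\cap\sigma(L)\cap\dots\cap\sigma^n(L)$. It contains $B(y)$. By (6) and 1.7.4,
$$[L:I_n]\leq Cn^d,\qquad[\sigma^n(L):I_n]\leq Cn^d.$$
By the first bound, the sequence $(I_n)$ cannot decrease strictly at every step. Let $I=I_k=I_{k+1}$. Since $I_{k+1}=I_k\cap\sigma(I_k)$, we have $I\subset\sigma(I)$, and $I_n=I$ for all $n\geq k$. For these $n$ the second bound gives
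$$[\sigma(I):I]^n=[\sigma^n(I):I]\leq[\sigma^n(L):I]\leq Cn^d.$$
Hence $\sigma(I)=I$.

Finally fix any $g\in I$. By (6) and 1.7.4, it is a root of a nonzero polynomial over $B[\sigma^{-n}(y)]$ of degree $O(n^{d-1})$ in $\sigma^{-n}(y)$. So $\sigma^n(g)\in L$ is a root of a polynomial over $B[y]$ of the same degree in $y$. By 1.7.4 again, $h(\sigma^n(g))=O(n^d)$. $\Box$

**Theorem 4.3.** *Let $M/B$ be finite-dimensional, with $M\neq B$. Then at least one of the following holds.*

1. *For some $k$, the field $M^{[k]}$ contains an element of $\mathcal T$ which is not in $B$.*
2. *$tp_{DCF}(M/B)$ is non-orthogonal to $\mathcal C$.*

*In particular, every non-algebraic finite-dimensional type is non-orthogonal to a type realized in $\mathcal T$ or in $\mathcal C$.*

*Proof*: Passing to a subextension, we may assume that $M/B$ is simple. Suppose that 1 fails. Let $P$ be the module given by 4.1, and let $\rho$ be its $D$-rank.

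Suppose that $\rho\geq1$, and let $I=B(z)$ be given by 4.2. Take an admissible $K$ such that $z\in M_K$ and $\sigma^{\pm1}(z)\in K(z)$. Then $K(z)$ is a difference field with algebraic closure $M_K$. By 1.7.1 it has subexponential growth. But $M_K/K$ is mobile by 4.1, and this contradicts 3.2.

So $\rho=0$, and $P$ is a union of finite-dimensional $B$-spaces stable under $D$. Choose such a space $P'$ of dimension greater than $d$. Let $B'\supset B$ be a differentially closed field, linearly disjoint from $M$ over $B$. The subspace $B'\otimes_BP'$ of $Der(MB'/B')$ has a $B'$-basis of derivations which commute with $D$.

This basis is dependent over $MB'$. Take a minimal relation $\xi_0=\sum_jg_j\xi_j$ among its members. Taking the bracket with $D$ shows that all the $g_j$ are constants. They are not all in $B'$, so 2 holds.

The last assertion follows from 1.4.4. $\Box$

It remains to pass from the powers $M^{[k]}$ to $M$ itself.

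**Lemma 4.4.** *Let $M/B$ be simple, and let $e\in M^{[k]}\cap\mathcal T$. If $acl(Be)\cap M_j\neq B$ for some $j\leq k$, then $M^0\not\subset B$.*

*Proof*: By simplicity, $M_j\subset acl(Be)$. By 1.2, the copy of $x$ in $M_j$ is then algebraic over $B(e')$ for some finite tuple $e'$ of $M^{[k]}\cap\mathcal T$. Choose an admissible $K$ such that $e'\in M_K^{[k]}$ and this copy of $x$ is algebraic over $K(e')$.

By 2.5 applied to $M_K^{[k]}$, every $V(\partial)$ vanishes on the $j$-th copy of $M_K$. Hence every $V(\partial)$ vanishes on $M_K$. By 2.5 applied to $M_K$, this field is algebraic over $KM_K^0$. So $x$ is algebraic over $BM^0$. $\Box$

**Theorem 4.5.** *Let $B=acl(B)$, and let $tp(c/B)$ be a trivial type of $SU$-rank 1 and finite dimension. Then $acl(Bc)=acl(Bc')$ for some $c'\in\mathcal T\cup\mathcal C$. The type $tp(c'/B)$ does not fork over $B^0$ in the first case, and does not fork over $B\cap\mathcal C$ in the second.*

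*Proof*: Let $M=acl(Bc)$. The extension $M/B$ is simple, and every element of $M\setminus B$ is interalgebraic with $c$ over $B$. By 4.3 and 1.4.4, some $M^{[k]}\setminus B$ contains an element $e$ of $\mathcal T\cup\mathcal C$. By 1.6, $M_j\subset acl(Be)$ for some $j$.

If $e\in\mathcal T$, then 4.4 gives $c'\in M^0\setminus B$.

If $e\in\mathcal C$, then $M_j$ is algebraic over $B\mathcal C$. A differential field is linearly disjoint from $\mathcal C$ over its own constants. So $M_j$ has a constant outside $B$, and therefore so does $M$.

The statements on forking follow from 1.2 and from this same linear disjointness. $\Box$

**Theorem 4.6.** *Let $M/B$ be finite-dimensional. Then $M^0/B^0$ is finite-dimensional, $M^0$ is independent from $B$ over $B^0$, and $M$ is a classical extension of $acl(BM^0)$.*

*Proof*: The first two assertions follow from 1.2. For the third, we replace $B$ by $acl(BM^0)$, so that $M^0\subset B$. This condition is inherited by each step of a maximal chain of algebraically closed difference-differential fields between $B$ and $M$. So we may assume that $M/B$ is simple.

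Let $M'$ be the set of elements of $M$ which are almost internal over $B$, in *DCF*, to the family of nontrivial minimal types. It is an algebraically closed differential field. It is $\sigma$-stable, because $\sigma$ is an automorphism of $(\mathcal U,D)$ which preserves $B$. If $M'=M$ we are done. Suppose then that $M'=B$.

By 1.4.2, $M$ contains a realization $t$ of a trivial minimal *DCF*-type over $B$. By simplicity, $M=acl_D(B,\sigma^i(t):i\in\mathbb Z)$. Finitely many of the $\sigma^i(t)$ suffice, and each has a trivial minimal type over $B$. So $tp_{DCF}(M/B)$ is orthogonal to $\mathcal C$.

By 4.3 there is $e\in M^{[k]}\cap\mathcal T$ outside $B$. By 1.6, $acl_D(Be)$ contains the copy of some $\sigma^i(t)$ in some $M_j$. Then 4.4 gives $M^0\not\subset B$, a contradiction. $\Box$

## 5. Applications and Examples

The first application concerns *DCF*. An irreducible differential equation which is equivalent to its transform under a substitution of the coefficients is said to have a Bäcklund transformation. For linear equations, the substitution can move the coefficients through infinitely many algebraically independent values. This is what happens when Darboux transformations are iterated. For equations with trivial geometry, such coefficients can always be removed.

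**Corollary 5.1.** *Let $B$ be an algebraically closed differential field, let $\sigma$ be an automorphism of $(B,D)$, and let $q$ be a trivial minimal type of DCF over $B$. If $q$ is non-orthogonal to $\sigma(q)$, then $q$ is interalgebraic with a type which does not fork over $B^0$.*

*Proof*: By 1.4.3 there are realizations $c$ of $q$ and $c'$ of $\sigma(q)$ with $acl_D(Bc)=acl_D(Bc')$. Call this field $M$. Then $\sigma$ extends to an automorphism of $(M,D)$ sending $c$ to $c'$, and we embed $(M,\sigma,D)$ in a saturated model of *DCFA*.

The extension $M/B$ is not classical. So by 4.6 there is $t\in M^0\setminus B$. By minimality, $t$ is interalgebraic with $c$ over $B$ in *DCF*. By 1.2, it is independent from $B$ over $B^0$. $\Box$

Now let $E=acl(E)\subset\mathcal T$. For example, $E$ may be $\mathbb C(n,t)^{alg}$, with $\sigma$ the shift in $n$ and $D=\partial/\partial t$. Consider a system of lattice equations over $E$,
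$$Du=f(\sigma^{-m}(u),\dots,\sigma^m(u)),$$
where $u$ is a tuple and $f$ is algebraic. The Toda and Volterra lattices are of this form. Call a solution $u$ *generic* if all the coordinates of the $\sigma^i(u)$ are algebraically independent over $E$.

A *covering* of the lattice system is a compatible algebraic system $Dc=v(c)$, $\sigma(c)=\varphi(c)$ with coefficients in $acl(Eu)$. Coverings include Lax pairs, Bäcklund transformations, and the algebraic lattice analogues of the pseudopotentials of Wahlquist and Estabrook [21]. For their theory in the case of partial differential equations, see [12].

**Corollary 5.2.** *Let $u$ be a generic solution, and let $c$ solve a covering. There is a finite-dimensional extension $E'$ of $E$, contained in $acl(Euc)$ and independent from $u$ over $E$, such that $acl(Euc)$ is classical over $acl(E'u)$.*

*Proof*: Apply 4.6 to $B=acl(Eu)$ and $M=acl(Bc)$. Here $B^0=E$, and we take $E'=M^0$. $\Box$

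Thus a covering of any rank splits into two parts. One part does not involve $u$. The other is solved by equations governed by algebraic groups, namely those internal to the constants or to Manin kernels. When $u$ is a single element, every forking extension of $tp(u/E)$ is finite-dimensional, so Theorem 4.6 applies to all of them.

**Example 5.3.** Both cases of 4.5 are needed.

1. Let $t$ and $\alpha$ satisfy $Dt=1$, $\sigma(t)=t$, $D\alpha=0$ and $\sigma(\alpha)=\alpha+1$. The equation $D^2y=2y^3+ty+\alpha$ is strongly minimal and trivial [18]. Its Bäcklund transformation extends $\sigma$ to the differential field of a generic solution. We get a trivial type of dimension 2, realized in $\mathcal T$ and orthogonal to $\mathcal C$.

2. Let $u\in\mathcal C$ be transformally transcendental, and let $B=acl(u)$. Take $x\notin B$ with $Dx=0$ and $\sigma(x)=x^2+u$. This type has rank 1, and it is trivial because $x^2+u$ is not skew-conjugate to a monomial or a Chebyshev polynomial (see [17]). Let $\partial$ be the derivation of $B$ with $\partial u=1$ and $\partial(\sigma^i(u))=0$ for $i\neq0$. Then $\partial^-x=0$ and $\partial^+(\sigma(x))=0$, so $V(\partial)x=-1/(2x)$. By 2.5, $acl(Bx)$ contains no element of $\mathcal T$ outside $B$.

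**Remark 5.4.** The analogue of 5.2 fails if $\sigma$ is replaced by a second derivation. Let $w$ be a potential for a nontrivial conservation law of a partial differential equation. Then $dx=(x^3-x^2)\,dw$ is a covering which depends on the solution. After rescaling the derivation it is Rosenlicht's equation [20], which is trivial (see [11]), and so it is not classical. The rigidity in Theorems 4.5 and 4.6 is due to having one operator of each kind.
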